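\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\eps}{\epsilon}
\newcommand{\maxlin}{\textsc{Max-Lin-2}}
\newcommand{\maxcut}{\textsc{MaxCut}}

\begin{document}

\title{Optimal Approximation of the Advantage over a Random Assignment\\ for Linear Equations Modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $m$ linear equations modulo 2, with no restriction on the number of variables in an equation, a random assignment satisfies $m/2$ of them in expectation. The advantage of an assignment is the number of equations that it satisfies beyond $m/2$. H{\aa}stad and Venkatesh (STOC 2002) showed that the maximum advantage can be approximated within $O(m/\log m)$, and not within $m^{1/2-\eps}$ unless $\mathrm{NP}=\mathrm{RP}$.

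In this paper, we close this gap. The ratio $m^{1-\eps}$ is NP-hard, and the Exponential Time Hypothesis rules out every ratio $o(m/\log m)$. The answer changes when the equations are unweighted and have distinct left-hand sides: the optimal exponent is then exactly $2/3$. For such systems, the best of $O(m)$ random assignments achieves the cube root of the optimum up to a constant factor, and it is NP-hard to distinguish advantage $m^{1-\eps}$ from advantage $m^{1/3+\eps}$. If in addition every right-hand side is 1, the optimal exponent is $1/2$.
\end{abstract}

\section{Introduction}

In the \maxlin\ problem, we are given $m$ equations $\langle a_i,x\rangle=b_i$ in an unknown $x\in\F_2^n$, where $a_i\in\F_2^n\setminus\{0\}$ and $b_i\in\F_2$. The goal is to satisfy as many of them as possible. For example, \maxcut\ has one equation $x_u+x_v=1$ for each edge of a graph. When the equations may contain any number of variables, \maxlin\ is the problem of finding a nearest codeword in a binary linear code.

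\paragraph{Advantage over a random assignment.} A uniformly random assignment satisfies half of the equations in expectation. H{\aa}stad \cite{Has01} proved that it is NP-hard to satisfy a $1/2+\eps$ fraction, even when a $1-\eps$ fraction can be satisfied. The usual approximation ratio therefore cannot tell the trivial algorithm from any other. H{\aa}stad and Venkatesh \cite{HV04} proposed to subtract $m/2$ from both the value of the algorithm and the optimum before comparing them. We work with twice this advantage, the \emph{excess}
\[
f(x)=\#\{\text{equations satisfied by }x\}-\#\{\text{equations violated by }x\},\qquad \OPT=\max_x f(x).
\]
An algorithm has \emph{ratio} $\rho$ if it finds an $x$ with $f(x)\ge \OPT/\rho$.

When each equation has a bounded number of variables, H{\aa}stad and Venkatesh obtained the ratio $O(\sqrt m)$. Charikar and Wirth \cite{CW04} obtained $O(\log n)$ for two variables per equation, and Khot and Naor \cite{KN08} obtained $O(\sqrt{n/\log n})$ for exactly three. The excess has also been studied as a parameter. Crowston et al.\ \cite{CGJKR10,CFG11} showed that deciding whether $\OPT\ge k$ is fixed-parameter tractable, with no bound on the length of the equations.

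\paragraph{Equations of unbounded length.} For general \maxlin, H{\aa}stad and Venkatesh gave a randomized algorithm with ratio $m/(c\log m)$ for every constant $c$. They proved NP-hardness of the ratio $m^{\gamma}$ for some $\gamma>0$, and hardness of $m^{1/2-\eps}$ under randomized reductions. To our knowledge, the gap between $m^{1/2-\eps}$ and $m/\log m$ has remained open since then.

The difficulty is that a large variance need not give a large maximum. If the vectors $a_i$ are distinct, then $f$ has standard deviation $\sqrt m$. For short equations, a bound on the fourth moment then shows that $f$ is often at least $\Omega(\sqrt m)$. For long equations this fails. The standard example (see \cite{CGJKR10}) is the system
\begin{equation}\label{eq:complete}
\langle a,y\rangle=1\qquad\text{for all } a\in\F_2^r\setminus\{0\},
\end{equation}
whose excess is $-m$ at $y=0$ and $1$ at every other point.

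\subsection{Our results}

We first determine the optimal ratio for the general problem, in which an equation may be repeated or, equivalently for our hardness results, weighted.

\begin{theorem}[Informal version of Theorem~\ref{thm:general}]\label{inf:general}
For every $\eps>0$, it is NP-hard to distinguish systems with $\OPT\ge(1-\eps)m$ from systems with $\OPT\le m^{\eps}$. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm has ratio $o(m/\log m)$.
\end{theorem}

Thus the algorithm of \cite{HV04} is optimal. The reduction behind Theorem~\ref{inf:general} repeats equations many times. For the usual approximation ratio, one expects to be able to remove repetitions at no cost. Our main result shows that for the advantage they change the exponent. Call a system \emph{simple} if its left-hand sides are distinct and it has no weights. In the language of coding theory, these are the systems given by projective codes.

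\begin{theorem}[Informal version of Corollary~\ref{cor:alg} and Theorem~\ref{thm:simple}]\label{inf:simple}
On simple systems, the best of $O(m)$ random assignments has excess at least $(\OPT/2)^{1/3}$ with probability at least $3/4$. This gives the ratio $O(m^{2/3})$. For every $\eps>0$, it is NP-hard to distinguish simple systems with $\OPT\ge m^{1-\eps}$ from simple systems with $\OPT\le m^{1/3+\eps}$.
\end{theorem}

A \emph{cut system} is a simple system in which every right-hand side is 1. In this case $-\OPT$ is the least eigenvalue of the Cayley graph of $\F_2^n$ with generators $a_1,\dots,a_m$.

\begin{theorem}[Informal version of Corollary~\ref{cor:alg} and Theorem~\ref{thm:cut}]\label{inf:cut}
On cut systems, the same algorithm has ratio $O(\sqrt m)$, and the ratio $m^{1/2-\eps}$ is NP-hard.
\end{theorem}

The following table summarizes the bounds.
\begin{center}
\begin{tabular}{l|c|c|c}
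 & Achievable ratio & NP-hard & Impossible under ETH\\ \hline
General systems & $m/(c\log m)$ \cite{HV04} & $m^{1-\eps}$ & $o(m/\log m)$\\
Simple systems & $2^{1/3}m^{2/3}$ & $m^{2/3-\eps}$ & $o(m^{2/3}/\log^3 m)$\\
Cut systems & $2^{1/2}m^{1/2}$ & $m^{1/2-\eps}$ & $o(m^{1/2}/\log^2 m)$
\end{tabular}
\end{center}
The algorithms are randomized and the reductions are deterministic. The last two columns therefore apply to randomized algorithms as well, assuming $\mathrm{NP}\neq\mathrm{RP}$ and randomized ETH respectively. Our NP-hard instances have $O(\log m)$ variables per equation. We make no claim about equations of constant length.

\paragraph{Related work on positivity arguments.} Our analysis of random sampling uses the fact that a convolution of nonnegative functions is nonnegative. This fact has long been applied to functions with $0/1$ Fourier coefficients in work on Chowla's cosine problem \cite{Roth73,Bed25}. Its matrix form, the Schur product theorem, was used by R\"aty, Sudakov and Tomon \cite{RST23} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ25} to bound eigenvalues and cuts of graphs. Those works give lower bounds on an extreme value. We use convolution to compare the extreme value with the values that occur with noticeable probability.

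\subsection{Techniques and proof overview}

\paragraph{Magnifying one side of a threshold.} Let $g$ be the excess of a small system for which it is hard to decide whether $\max g>\theta$. Consider
\[
f(y,x)=\theta+2^r\cdot 1_{y=0}\cdot(g(x)-\theta),\qquad y\in\F_2^r .
\]
This function has mean zero and integer Fourier coefficients, so it is the excess of a system. Its maximum is $\theta$ if $\max g\le\theta$, and at least $2^r$ otherwise. This gives Theorem~\ref{inf:general}. The system contains $\theta$ copies of \eqref{eq:complete}, so it is not simple.

\paragraph{A cubic identity.} In a simple system, every Fourier coefficient of $f$ lies in $\{0,\pm1\}$ and so equals its own cube. Hence the threefold convolution of $t-f$ with itself is $t^3-f$. If $f\le t$ outside a set of tiny measure, then this convolution is almost nonnegative at \emph{every} point, because convolution averages out the exceptional set. So $\OPT$ cannot be much larger than $t^3$. For cut systems, the twofold convolution already has this property.

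\paragraph{One-sided errors below the square root.} To make the reduction above simple, we may divide it by $\theta$ and replace a coefficient $1/\theta$ by a set of density $1/\theta$. This creates errors of order about $\sqrt m$, which is good enough for Theorem~\ref{inf:cut}. By Parseval's identity, errors of this size cannot be avoided. To reach $m^{1/3}$, we must make all the large errors negative.

We work in $\F_q^3$, so that $m\approx q^3$. We label the points by elements of a small subfield $L$ of size $R^2$. For each nontrivial character $\psi$ of the labels, the corresponding sum of equations has excess $\sigma(\psi)(q^2\cdot 1_{Z_\psi}-q)$, where $Z_\psi$ is a conic and $\sigma(\psi)$ is a sign. So each error is one-sided up to an additive $q\approx m^{1/3}$. Denniston's maximal arcs \cite{Den69} have this property with all the signs equal.

Equal signs do not suffice for our purpose. To dominate the errors caused by $g$, we need a $\pm1$-valued function of the label whose Fourier coefficients have the signs $\sigma(\psi)$ and size at least $\max|g|/R^2$. But the $R^2$ coefficients of such a function sum to $\pm1$. We therefore choose the conics so that $\sigma$ is a bent function. Its dual then has coefficients exactly $\sigma(\psi)/R$, which dominates every $g$ with $|g|\le R$.

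\subsection{Organization}
Section~\ref{sec:pre} fixes notation and states the hard problems from which we reduce. Section~\ref{sec:general} treats general systems. In Section~\ref{sec:tail}, we analyze random sampling. We prove the matching hardness results for cut systems in Section~\ref{sec:cut} and for simple systems in Section~\ref{sec:simple}.

\section{Preliminaries}\label{sec:pre}

Logarithms are to base 2, expectations are over uniformly random points, and $1_E$ is the indicator of an event $E$. A randomized algorithm is required to succeed with probability at least $3/4$.

\subsection{Basics of Fourier analysis}

The characters of $\F_2^n$ are $\chi_a(x)=(-1)^{\langle a,x\rangle}$. Every $F:\F_2^n\to\mathbb R$ can be written as $\sum_a\widehat F(a)\chi_a$, and $\E[F^2]=\sum_a\widehat F(a)^2$. The convolution $(F*G)(x)=\E_y[F(y)G(x+y)]$ has Fourier coefficients $\widehat F(a)\widehat G(a)$. It satisfies
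\begin{equation}\label{eq:young}
\|F*G\|_\infty\le \E[|F|]\cdot\|G\|_\infty,\qquad \|F*F\|_\infty\le\E[F^2].
\end{equation}

Let $q$ be a power of 2, and let $\Tr:\F_q\to\F_2$ be the trace. We write $e(u)=(-1)^{\Tr(u)}$. Then $e(u^2)=e(u)$ and $\sum_{u\in\F_q}e(uv)=q\cdot 1_{v=0}$. After choosing a basis, we identify $\F_q^d$ with $\F_2^{d\log q}$. Its characters are the functions $y\mapsto e(a\cdot y)$, one for each $a\in\F_q^d$. The field and its subfields can be constructed in time $\mathrm{poly}(q)$.

\subsection{Systems and their excess}

\begin{definition}
A \emph{system} is a list of $m$ equations $\langle a_i,x\rangle=b_i$ with $a_i\neq0$. We identify it with its excess $f=\sum_{i=1}^m(-1)^{b_i}\chi_{a_i}$, and write $\OPT(f)=\max_xf(x)$. The system is \emph{simple} if the $a_i$ are distinct. It is a \emph{cut system} if it is simple and all $b_i$ equal 1.
\end{definition}

Since $\E[f]=0$, we have $0\le\OPT(f)\le m$. A function of mean zero is a simple system if and only if its Fourier coefficients lie in $\{0,\pm1\}$, and a cut system if and only if they lie in $\{0,-1\}$. In both cases $\E[f^2]=m$.

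\subsection{Hard threshold problems}

By the sparsification lemma \cite{IPZ01}, ETH implies that there is an $\eta_0>0$ such that satisfiability of 3-CNF formulas with $\nu$ clauses cannot be decided in time $O(2^{\eta_0\nu})$. We use ETH in this form.

\begin{fact}[\cite{Has01}]\label{fact:hastad}
For every $\eta>0$, given a system $g$ with $s$ equations in three variables each, it is NP-hard to distinguish $\OPT(g)\ge(1-\eta)s$ from $\OPT(g)\le\eta s$.
\end{fact}

\begin{fact}\label{fact:maxcut}
There is a polynomial-time map from 3-CNF formulas with $\nu$ clauses to pairs $(g,\theta)$, where $g$ is a cut system with $s=O(\nu)$ equations in two variables each and $1\le\theta\le s$ is an integer. If the formula is satisfiable then $\OPT(g)\ge\theta+2$, and otherwise $\OPT(g)\le\theta$.
\end{fact}

Indeed, the textbook reduction to \maxcut\ \cite[Chapter 9]{Pap94} produces a multigraph with $s_0=O(\nu)$ edges and a target $1\le k\le s_0$. Replacing each edge by a path of length three gives a simple graph with $s=3s_0$ edges and target $k+2s_0$. A cut of size $c$ has excess $2c-s$, so we take $\theta=2k+s_0-2$.

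For the sharp bound $m/\log m$, we need instances of linear size with a linear gap. Exponential-time hardness of approximating \maxlin\ under ETH is due to Bitansky, Harsha, Ishai, Rothblum and Wu \cite{BHIRW24}, who used algebraic geometry codes. We derive the form that we need from the following standard property of the evaluation codes on the Garcia--Stichtenoth tower \cite{GS96,SAKSD01,CC06}. Here $\circ$ is the coordinatewise product.

\begin{fact}\label{fact:ag}
There are constants $Q=2^{\ell}$ and $\delta>0$ with the following property. Given $k$, one can compute in time $\mathrm{poly}(k)$ a linear code $\mathcal C\subseteq\F_Q^N$ with $k\le N=O(k)$ and minimum distance at least $\delta N$, and linear maps $\Enc:\F_Q^k\to\F_Q^N$ and $\Dec:\mathcal C\to\F_Q^k$, such that for all $u,v\in\F_Q^k$,
\[
\Enc(u)\circ\Enc(v)\in\mathcal C\qquad\text{and}\qquad\Dec(\Enc(u)\circ\Enc(v))=u\circ v.
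\]
\end{fact}

\begin{lemma}[cf.\ \cite{BHIRW24}]\label{lem:lineargap}
There is a polynomial-time map from 3-CNF formulas with $\nu$ clauses to pairs $(g,\theta)$, where $g$ is a system with $O(\nu)$ equations and $\theta$ is an integer. If the formula is satisfiable then $\OPT(g)\ge\theta+\delta\nu$, and otherwise $\OPT(g)\le\theta$.
\end{lemma}

\begin{proof}
Write the formula as a circuit of NAND gates and introduce a variable for each gate. This gives affine maps $A_1,A_2,A_3$ with values in $\F_2^k$, where $\nu\le k=O(\nu)$, such that the formula is satisfiable if and only if $A_1(z)\circ A_2(z)=A_3(z)$ for some binary vector $z$.

The pairs $(z,w)$ with $w\in\mathcal C$ and $\Dec(w)=A_3(z)$ form an affine space over $\F_2$, which is nonempty because $\Dec$ is onto. Parametrize it affinely by a binary vector $x$. Let $V(x)$ be the number of coordinates in which $w$ agrees with $\Enc(A_1(z))\circ\Enc(A_2(z))$. If the formula is satisfiable, then $\max V=N$. Otherwise these two codewords always have different images under $\Dec$, so $\max V\le N-\lceil\delta N\rceil$.

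Agreement in one coordinate is a Boolean function of $3\ell$ affine forms in $x$. Multiplied by $Q^3$, it is a signed sum of at most $Q^6$ characters. Hence $Q^3V=c_0+g$ for an integer $c_0$ and a system $g$ with at most $Q^6N$ equations. Take $\theta=Q^3(N-\lceil\delta N\rceil)-c_0$.
\end{proof}

\section{Optimal ratio for general systems}\label{sec:general}

In this section, we prove the following theorem. Its first part is the bound of \cite{HV04}, and we include a proof for completeness.

\begin{theorem}\label{thm:general}
For systems with $m$ equations, the following hold.
\begin{enumerate}
\item For every $c>0$, there is a randomized polynomial-time algorithm with ratio $m/(c\log m)$ for all large $m$. This holds even if the equations have arbitrary positive integer weights.
\item For every $\eps\in(0,1)$, it is NP-hard to distinguish $\OPT\ge(1-\eps)m$ from $\OPT\le m^\eps$.
\item Under ETH, no polynomial-time algorithm has ratio $o(m/\log m)$.
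\end{enumerate}
\end{theorem}

\subsection{Reduction}

\begin{lemma}\label{lem:magnify}
Given a system $g$ with $s$ equations and integers $0\le\theta\le s$ and $r\ge1$, one can construct, in time polynomial in $2^r$ and the size of $g$, a system $f$ with $m=2^rs+(2^r-1)\theta$ equations such that
\[
\OPT(f)=\theta+2^r\max\{\OPT(g)-\theta,\,0\}.
\]
\end{lemma}

\begin{proof}
Let $y\in\F_2^r$ be new variables. For every equation $\langle a_i,x\rangle=b_i$ of $g$ and every $a\in\F_2^r$, take the equation $\langle a,y\rangle+\langle a_i,x\rangle=b_i$. Add $\theta$ copies of the system \eqref{eq:complete}. Since $\sum_a\chi_a(y)=2^r1_{y=0}$, the excess is
\[
f(y,x)=2^r1_{y=0}\cdot g(x)+\theta(1-2^r1_{y=0}).
\]
It equals $\theta$ when $y\ne0$, and $\theta+2^r(g(x)-\theta)$ when $y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Part 1.} We impose equations one at a time, as in the greedy algorithm of \cite{CGJKR10}, but choose them at random. We maintain an affine subspace $U$, initially $\F_2^n$. In coordinates on $U$, write $f|_U=\mu+\sum_jw_j\chi_j$ with at most $m$ distinct nontrivial characters $\chi_j$, and let $W=\sum_j|w_j|$. If $W=0$, we stop. Otherwise we pick $j$ with probability $|w_j|/W$ and restrict $U$ to the hyperplane on which $w_j\chi_j=|w_j|$. This increases the mean $\mu$ by exactly $|w_j|$.

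Fix an optimal assignment $x^*$ and suppose that $x^*\in U$. Then $0\le\OPT-\mu\le W$, and the terms that are positive at $x^*$ have total weight at least $W/2$. The terms with $|w_j|<W/(4m)$ have total weight at most $W/4$. So with probability at least $1/4$, the point $x^*$ stays in $U$ and $\OPT-\mu$ is multiplied by at most $1-1/(4m)$. After $T\le m$ steps, with probability at least $4^{-T}$,
\[
\mu\ge\big(1-e^{-T/(4m)}\big)\OPT\ge \frac{T}{8m}\cdot\OPT .
\]
The method of conditional expectations finds an $x\in U$ with $f(x)\ge\mu$. We take $T=\lceil8c\log m\rceil$ and return the best of $2\cdot4^T=m^{O(c)}$ independent runs.

\paragraph{Part 2.} Take $g$ from Fact~\ref{fact:hastad} with $\eta=\eps/3$. Apply Lemma~\ref{lem:magnify} with $\theta=\lfloor\eta s\rfloor$ and the least $r\ge1$ such that $2^r\ge s^{1/\eps}$. If $\OPT(g)\le\eta s$, then $\OPT(f)=\theta\le s\le m^\eps$. If $\OPT(g)\ge(1-\eta)s$, then $\OPT(f)\ge2^r(1-2\eta)s$. This is at least $(1-\eps)m$, because $m\le2^r(1+\eta)s$.

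\paragraph{Part 3.} Suppose that such an algorithm exists, and fix $\eta>0$. Given a formula with $\nu$ clauses, take $(g,\theta)$ from Lemma~\ref{lem:lineargap}, with $s\le C\nu$ equations. We may assume $0\le\theta<s$, since otherwise the bounds $0\le\OPT(g)\le s$ already decide the formula. Apply Lemma~\ref{lem:magnify} with $r=\lceil\eta\nu\rceil$.

We have $2^r\le m\le2^{r+1}C\nu$, so $m/\log m\le 2^{r+1}C/\eta$. Hence the ratio of the algorithm is $o(2^r)$ as $\nu\to\infty$. If the formula is unsatisfiable, then $\OPT(f)\le C\nu$. If it is satisfiable, then $\OPT(f)\ge2^r\delta\nu$, and for large $\nu$ the algorithm finds an assignment with excess greater than $C\nu$. We have thus decided the formula in time $2^{O(\eta\nu)}\mathrm{poly}(\nu)$. Since $\eta$ is arbitrary, this contradicts ETH. \qed

\section{Tail inequalities for simple systems}\label{sec:tail}

We now show that a simple system with a large optimum has many moderately good assignments, no matter how many variables it has.

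\begin{theorem}\label{thm:tail}
Let $f$ be a simple system with $m\ge1$ equations, and let $M=\OPT(f)$. Then
\[
\Pr_x\big[f(x)>(M/2)^{1/3}\big]\ge\frac1{12m}.
\]
If $f$ is a cut system, then also $\Pr_x\big[f(x)>(M/2)^{1/2}\big]\ge\frac1{8m}$.
\end{theorem}

Since $M\le m$ and $e^{-2}<1/4$, we obtain the following corollary.

\begin{corollary}\label{cor:alg}
The algorithm that returns the best of $24m$ independent random assignments has ratio $2^{1/3}m^{2/3}$ on simple systems and ratio $\sqrt{2m}$ on cut systems.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We have $M\ge1$, because $f$ is a nonzero integer-valued function of mean zero. Let $f(x^*)=M$. For $t\ge0$, write
\[
F=t-f=P-N,\qquad P=\max\{F,0\},\qquad N=\max\{f-t,0\}.
\]
Then $\E[P^2]+\E[N^2]=\E[F^2]=t^2+m$ and $\E[N]\le M\cdot\Pr[f>t]$.

The Fourier coefficients of $F$ other than $\widehat F(0)=t$ lie in $\{0,\pm1\}$. Hence $F*F*F=t^3-f$. We expand the left-hand side and drop the nonnegative terms $P*P*P$ and $3P*N*N$. By \eqref{eq:young},
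\[
t^3-M=(F*F*F)(x^*)\ge-\big(N*(3P*P+N*N)\big)(x^*)\ge-3(t^2+m)\E[N].
\]
Take $t=(M/2)^{1/3}$. Then $t^2\le m$, so $M/2\le6m\cdot M\cdot\Pr[f>t]$, which is the first inequality.

For a cut system, the coefficients of $F$ other than $\widehat F(0)$ lie in $\{0,1\}$, so $F*F=t^2-f$. Since $\|P\|_\infty\le t+m$,
\[
t^2-M=(F*F)(x^*)\ge-2(N*P)(x^*)\ge-2(t+m)\E[N].
\]
Taking $t=(M/2)^{1/2}\le m$ gives $M/2\le4m\cdot M\cdot\Pr[f>t]$.
\end{proof}

\section{Hardness for cut systems}\label{sec:cut}

\begin{theorem}\label{thm:cut}
For every $\eps\in(0,1/4)$, it is NP-hard to distinguish cut systems with $\OPT\ge m^{1-\eps}$ from cut systems with $\OPT\le m^{1/2+\eps}$. Under ETH, no polynomial-time algorithm has ratio $o(\sqrt m/\log^2m)$ on cut systems.
\end{theorem}

We simulate the multiplicities in Lemma~\ref{lem:magnify} by unions of lines in a plane. These are the partial spreads of Dillon \cite{Dil74}.

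\begin{proof}
Take $(g,\theta)$ from Fact~\ref{fact:maxcut}, with $s$ equations, and let $q\ge4s$ be a power of 2. Order the $q+1$ lines through the origin in $\F_q^2$. For $j\le q$, let $S_j$ be the set of nonzero points on the first $j$ lines, and put
\[
\Lambda_j(y)=\sum_{a\in S_j}e(a\cdot y),\qquad y\in\F_q^2 .
\]
A line contributes $q-1$ to this sum if $a\cdot y$ vanishes on it, and $-1$ otherwise. For $y\neq0$, exactly one line in the plane is of the first kind. Hence $\Lambda_j(0)=j(q-1)$, and $|\Lambda_j(y)|\le q$ for $y\ne0$.

Let $J=\lfloor q/s\rfloor$, so that $q/2\le Js\le q$. Define
\[
f(y,x)=\Lambda_J(y)g(x)-\Lambda_{\theta J}(y).
\]
All characters in this expression are distinct and nontrivial, and each has coefficient $-1$. So $f$ is a cut system. It has $m=J(q-1)(s+\theta)$ equations, and $q^2/4\le m\le2q^2$.

We have $f(0,x)=J(q-1)(g(x)-\theta)$, and $|f(y,x)|\le2sq$ for $y\ne0$. If the formula is unsatisfiable, then $\OPT(f)\le2sq\le4s\sqrt m$. If it is satisfiable, then $\OPT(f)\ge2J(q-1)\ge q^2/(2s)\ge m/(4s)$.

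For the first statement, take the least $q\ge(4s)^{1/\eps}$. Then $4s\le q^\eps\le m^\eps$. For the second, fix $\eta>0$ and take the least $q\ge\max\{4s,2^{\eta\nu}\}$. Then $s=O(\nu)=O(\eta^{-1}\log m)$, so the two cases differ by a factor $\Omega(\eta^2\sqrt m/\log^2m)$. An algorithm with ratio $o(\sqrt m/\log^2m)$ would decide all large formulas in time $2^{O(\eta\nu)}\mathrm{poly}(\nu)$, contradicting ETH.
\end{proof}

\section{Hardness for simple systems}\label{sec:simple}

In this section, we show that the cube root in Theorem~\ref{thm:tail} is the limit for every efficient algorithm.

\begin{theorem}\label{thm:simple}
For every $\eps\in(0,1/3)$, it is NP-hard to distinguish simple systems with $\OPT\ge m^{1-\eps}$ from simple systems with $\OPT\le m^{1/3+\eps}$. Under ETH, no polynomial-time algorithm has ratio $o(m^{2/3}/\log^3m)$ on simple systems.
\end{theorem}

Throughout the section, $R\ge4$ is a power of 2, $D\ge3$ is odd, and $q=R^{2D}$. Let $L\subset\F_q$ be the subfield with $R^2$ elements. Because $D$ is odd, the trace of $\F_q$ restricts to the trace of $L$. Hence the additive characters of $L$ are the functions $\psi\mapsto e(\psi p)$, one for each $p\in L$. Since 3 divides $R^2-1$, we can fix an element $\lambda\in L$ that is not a cube in $L$.

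\subsection{A bent sign pattern}

For $\psi,p\in L$, define
\[
\sigma(\psi)=e(\lambda\psi^3),\qquad \phi(p)=\frac1R\sum_{\psi\in L}\sigma(\psi)e(\psi p).
\]
The next claim is the classical fact that the Gold function $\sigma$ is bent.

\begin{claim}\label{clm:bent}
$\phi(p)\in\{\pm1\}$ for every $p\in L$.
\end{claim}

\begin{proof}
For $\psi,h\in L$, we have $\sigma(\psi)\sigma(\psi+h)=\sigma(h)e(\lambda\psi^2h+\lambda\psi h^2)$ and $e(\lambda\psi h^2)=e(\lambda^2\psi^2h^4)$. Therefore
\[
R^2\phi(p)^2=\sum_{h\in L}\sigma(h)e(hp)\sum_{\psi\in L}e\big(\psi^2\cdot\lambda h(1+\lambda h^3)\big).
\]
Squaring permutes $L$, so the inner sum vanishes unless $\lambda h(1+\lambda h^3)=0$. As $\lambda$ is not a cube, this happens only for $h=0$, which contributes $R^2$.
\end{proof}

\subsection{One-sided character sums}

Let $\Omega$ be the set of points of $\F_q^3$ whose last coordinate is nonzero. Each $a\in\Omega$ can be written uniquely as $a=(zu,zv,z)$ with $z\ne0$. The function $\psi\mapsto e(\psi uv+\psi^2u+\lambda\psi^2v)$ is an additive character of $L$, because squaring is additive. So there is a unique \emph{label} $\pi(a)\in L$ such that
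\[
e(\psi\pi(a))=e(\psi uv+\psi^2u+\lambda\psi^2v)\qquad\text{for all }\psi\in L.
\]
For $\psi\in L$ and $y=(\alpha,\beta,\gamma)\in\F_q^3$, define
\[
H_\psi(y)=\sum_{a\in\Omega}e(\psi\pi(a))\,e(a\cdot y).
\]

\begin{lemma}\label{lem:H}
We have $H_0(y)=q^31_{y=0}-q^21_{\alpha=\beta=0}$. For every nonzero $\psi\in L$, there is a set $Z_\psi\subset\F_q^3$ containing $0$ such that
\[
H_\psi(y)=\sigma(\psi)\big(q^21_{y\in Z_\psi}-q\big).
\]
\end{lemma}

\begin{proof}
$H_0(y)$ is the sum of $e(a\cdot y)$ over $\F_q^3$ minus the sum over the plane $\F_q^2\times\{0\}$. This gives the first formula. For $\psi\ne0$, we group the terms that contain $u$:
\[
H_\psi(y)=\sum_{z\ne0}\sum_{v}e\big((\lambda\psi^2+z\beta)v+z\gamma\big)\sum_u e\big(u(\psi v+\psi^2+z\alpha)\big).
\]
The sum over $u$ is $q$ if $v=\psi+z\alpha/\psi$, and zero otherwise. Hence
\[
H_\psi(y)=q\sum_{z\ne0}e\big(\lambda\psi^3+z(\lambda\psi\alpha+\psi\beta+\gamma)+z^2\alpha\beta/\psi\big)
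=q\,\sigma(\psi)\sum_{z\ne0}e\big(z^2\rho_\psi(y)\big),
\]
where $\rho_\psi(y)=(\lambda\psi\alpha+\psi\beta+\gamma)^2+\alpha\beta/\psi$. In the last step, we applied $e(w)=e(w^2)$ to the term that is linear in $z$. The final sum equals $q1_{\rho_\psi(y)=0}-1$, so we let $Z_\psi$ be the zero set of $\rho_\psi$.
\end{proof}

\subsection{Reduction}

We first adjust Fact~\ref{fact:maxcut} so that the threshold is a power of 2 and bounds the excess on both sides.

\begin{claim}\label{clm:pad}
There is a polynomial-time map from 3-CNF formulas with $\nu$ clauses to pairs $(g,R)$, where $R$ is a power of 2 with $4\le R=O(\nu)$ and $g$ is a simple system with at most $2R$ equations. If the formula is satisfiable then $\OPT(g)\ge R+2$, and otherwise $|g(x)|\le R$ for all $x$.
\end{claim}

\begin{proof}
Take $(g_0,\theta)$ from Fact~\ref{fact:maxcut}, with $s$ equations. Let $R$ be the least power of 2 with $R\ge4s$, and let $k=R-\theta-3s\ge0$. On disjoint sets of new variables, add $k$ equations of the form $w=0$, and $s$ copies of the system
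\[
w_1+w_2=0,\qquad w_2+w_3=0,\qquad w_1+w_3=0,
\]
whose excess takes the values $3$ and $-1$. The resulting simple system $g$ has $4s+k\le2R$ equations. Its maximum is $\OPT(g_0)+R-\theta$, and its minimum is at least $-2s-k\ge-R$.
\end{proof}

The main technical lemma of this section magnifies this threshold without repeating any equation.

\begin{lemma}\label{lem:main}
Given a simple system $g$ with at most $2R$ equations, one can construct, in time polynomial in $q$ and the size of $g$, a simple system $f$ with $m$ equations such that:
\begin{enumerate}
\item $q^3-1\le m\le2q^3$;
\item if $|g(x)|\le R$ for all $x$, then $\OPT(f)\le2Rq$;
\item if $\OPT(g)\ge R+2$, then $\OPT(f)\ge q^3/R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define three functions of $y=(\alpha,\beta,\gamma)\in\F_q^3$:
\begin{align*}
A(y)&=\sum_{a\in\Omega}\phi(\pi(a))\,e(a\cdot y)=\frac1R\sum_{\psi\in L}\sigma(\psi)H_\psi(y),\\
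B(y)&=\sum_{a\in\Omega:\ \pi(a)=0}e(a\cdot y)=\frac1{R^2}\sum_{\psi\in L}H_\psi(y),\\
C(y)&=\sum_{a\notin\Omega,\ a\ne0}e(a\cdot y)=q^21_{\alpha=\beta=0}-1.
\end{align*}
The second expressions for $A$ and $B$ follow from the definition of $\phi$ and from $1_{p=0}=R^{-2}\sum_{\psi\in L}e(\psi p)$. We set
\[
f(y,x)=B(y)g(x)-A(y)-C(y).
\]

\paragraph{Simplicity and size.} By Claim~\ref{clm:bent}, the function $A+C$ contains each nontrivial character of $y$ exactly once, with coefficient $\pm1$. The characters in $B(y)g(x)$ are distinct, have coefficients $\pm1$, and all depend on $x$. So $f$ is a simple system, and $q^3-1\le m\le q^3+2R\cdot B(0)$. Lemma~\ref{lem:H} gives $B(0)\le q^3/R^2+q^2$. Since $R\ge4$ and $q\ge R^6$, we get $m\le2q^3$.

For the remaining parts, we write $f=-C+R^{-2}\sum_{\psi}(g-R\sigma(\psi))H_\psi$ and substitute Lemma~\ref{lem:H}:
\begin{multline}\label{eq:f}
f(y,x)=1-q^21_{\alpha=\beta=0}+\frac{R-g(x)}{R^2}\big(q^21_{\alpha=\beta=0}-q^31_{y=0}\big)\\
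+\sum_{\psi\in L\setminus\{0\}}\frac{R-\sigma(\psi)g(x)}{R^2}\big(q-q^21_{y\in Z_\psi}\big).
\end{multline}

\paragraph{Soundness.} Suppose that $|g|\le R$. Then every fraction in \eqref{eq:f} lies in $[0,2/R]$. The terms containing $1_{y=0}$ or $1_{y\in Z_\psi}$ are therefore nonpositive, and we drop them. This gives
\[
f(y,x)\le1-\Big(1-\frac2R\Big)q^21_{\alpha=\beta=0}+(R^2-1)\cdot\frac{2q}R\le2Rq .
\]

\paragraph{Completeness.} Suppose that $g(x^*)\ge R+2$. Since $|g|\le2R$, we have $R-\sigma(\psi)g(x^*)\le3R$ for every $\psi$. At $y=0$, all the indicators in \eqref{eq:f} equal 1. Hence
\[
f(0,x^*)\ge-q^2+\frac{2(q^3-q^2)}{R^2}-3Rq^2\ge\frac{2q^3}{R^2}-4Rq^2\ge\frac{q^3}{R^2},
\]
where the last step uses $q\ge R^6\ge4R^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

Given a formula with $\nu$ clauses, apply Claim~\ref{clm:pad} and then Lemma~\ref{lem:main}. Since $m/2\le q^3\le2m$, we obtain a simple system $f$ with
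\[
\OPT(f)\ge\frac{m}{2R^2}\ \text{ if the formula is satisfiable},\qquad \OPT(f)\le3R\,m^{1/3}\ \text{ otherwise}.
\]

For the first statement, let $D\ge1/\eps$ be an odd constant. Then the reduction takes polynomial time. Since $m\ge q^2=R^{4D}$, both $2R^2$ and $3R$ are at most $R^3\le m^\eps$.

For the second statement, fix $\eta>0$ and take the least odd $D\ge3$ with $q\ge2^{\eta\nu}$. Then $q\le R^62^{\eta\nu}$ and $R=O(\nu)=O(\eta^{-1}\log m)$. The two cases differ by a factor of at least $m^{2/3}/(6R^3)=\Omega(\eta^3m^{2/3}/\log^3m)$. An algorithm with ratio $o(m^{2/3}/\log^3m)$ would decide all large formulas in time $2^{O(\eta\nu)}\mathrm{poly}(\nu)$. Since $\eta$ is arbitrary, this contradicts ETH. \qed

\end{document}
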